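\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newenvironment{thmref}[1]{\begingroup\def\theequation{\ref{#1}}}{\endgroup}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assump}[equation]{Assumption}
\newtheorem{eg}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title[Isomorphisms of double covers of circulants]{The isomorphism problem for double covers of circulant digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

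\begin{abstract}
The canonical double cover of a circulant digraph is called a \emph{cyclic Haar graph}. For every~$n$, we give a necessary and sufficient condition for two subsets of~$\ZZ_n$ to have isomorphic Haar graphs. Equivalently, we determine when one circulant matrix can be obtained from another by permuting rows and columns independently. The two sets always differ by a generalized multiplier and a translation, and we describe the generalized multipliers that can occur.

It follows that the bipartite version of \'Ad\'am's conjecture holds for~$\ZZ_n$ if and only if $n$ is square-free, twice a square-free number, or~$9$. It also follows that cyclic difference sets with isomorphic designs are always equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a subset of~$\ZZ_n$. The digraph $\Cay(\ZZ_n,S)$ has an arc from $x$ to~$y$ whenever $y-x\in S$. (Loops are allowed. The digraph is a \emph{circulant graph} if $S=-S$ and $0\notin S$.)

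\begin{defn}[\cite{HMP}]
The \emph{cyclic Haar graph} $H(\ZZ_n,S)$ is the bipartite graph with vertex set $\ZZ_n\times\{0,1\}$ in which $(x,0)$ is adjacent to $(y,1)$ if and only if $y-x\in S$.
\end{defn}

Thus $H(\ZZ_n,S)$ is the canonical bipartite double cover $BX$ of $X=\Cay(\ZZ_n,S)$. For circulant graphs~$X$, Hujdurovi\'c, Mitrovi\'c, and Morris \cite{HMM} studied the automorphisms of~$BX$ that do not come from~$X$. We consider the companion problem for arbitrary connection sets: when are two of these double covers isomorphic? In terms of circulant matrices $A$ and~$B$, this asks when $A=PBQ$ for some permutation matrices $P$ and~$Q$. There is an obvious sufficient condition:

\begin{defn}
Subsets $S$ and~$T$ of~$\ZZ_n$ are \emph{affinely equivalent} if $S=mT+t$ for some $m\in\ZZ_n^\times$ and $t\in\ZZ_n$.
\end{defn}

The question of when this condition is necessary is the \emph{bipartite \'Ad\'am problem} of Wiedemann and Zieve \cite{WZ}. It is also known as the BCI problem for cyclic groups. The condition fails to be necessary for $n=8$, but there are several positive results.

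\begin{thm}
If $H(\ZZ_n,S)\cong H(\ZZ_n,T)$, then $S$ and~$T$ are affinely equivalent in each of the following cases:
\begin{enumerate}
\item $|S|\le3$ \textup(Wiedemann--Zieve \cite{WZ}\textup);
\item the graph is the incidence graph of a projective plane \textup(Jungnickel \cite{Jungnickel}\textup), or of a configuration \textup(Koike--Kov\'acs--Maru\v{s}i\v{c}--Muzychuk \cite{KKMM}\textup);
\item $n$ is odd and square-free \textup(a consequence of the theorem of Kov\'acs--Somlai \cite{KS} on dihedral groups\textup).
\end{enumerate}
\end{thm}

The isomorphism problem has also been solved for connected graphs of valency~$4$ \cite{KK}, and for symmetric connection sets when $n$ is odd \cite{DR} (cf.\ \cite{Morris} and \cite[\S4]{HMM}). Any given pair can be tested by the algorithm of Muzychuk--Ponomarenko \cite{MP}, but this does not describe the isomorphism classes. For the circulant digraphs themselves, such a description was found by Muzychuk \cite{Muz04}, using the following maps.

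\begin{defn}[cf.\ \cite{Muz04}]\label{GenAff}
Let $p$ be prime. A \emph{generalized affine map} of~$\ZZ_{p^k}$ is a permutation of the form
\[ \sum_{w=0}^{k-1}x_wp^w\ \mapsto\ t+\sum_{w=0}^{k-1}c_wx_wp^w \qquad(0\le x_w<p), \]
where the integers $c_w$ are prime to~$p$. It is a \emph{generalized multiplier} if $t=0$. A generalized affine map of $\ZZ_n=\prod\ZZ_{p^k}$ is a product $f=\prod f_p$ of such maps, one for each prime.
\end{defn}

Our main result describes the isomorphism classes of cyclic Haar graphs, with no restriction on~$n$ or~$S$.

\begin{thmref}{Main}
\begin{thm}
Let $S,T\subseteq\ZZ_n$. Then $H(\ZZ_n,S)\cong H(\ZZ_n,T)$ if and only if $S=f(T)$ for some generalized affine map~$f$ that is admissible for~$S$. For each~$S$, there are at most $n\varphi(n)$ such sets~$T$.
\end{thm}
\end{thmref}

Admissibility is defined in Definition~\ref{Frame}. It is a system of congruences on the coefficients~$c_w$, whose moduli are determined by piecewise affine symmetries of the set~$S$. A symmetry in the $p$-coordinate only needs to preserve~$S$ up to a correction in the coordinates of larger primes, so the definition is recursive. Unlike in Muzychuk's theorem, $f$ only relates the connection sets; an actual isomorphism may have to mix the coordinates.

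The theorem answers the bipartite \'Ad\'am problem:

\begin{thmref}{Adam}
\begin{cor}
All subsets of\/~$\ZZ_n$ with isomorphic Haar graphs are affinely equivalent if and only if $n$ is square-free, or twice a square-free number, or $n=9$.
\end{cor}
\end{thmref}

It also extends Jungnickel's theorem from planar difference sets to all cyclic difference sets. (That all known examples behave in this way is noted in~\cite{HN}.)

\begin{thmref}{DiffSets}
\begin{cor}
Two difference sets in~$\ZZ_n$ have isomorphic designs if and only if they are affinely equivalent.
\end{cor}
\end{thmref}

In the following two situations, the problem reduces to the one solved in~\cite{Muz04}.

\begin{thmref}{Shifts}
\begin{cor}
Assume that $8\nmid n$, and that $n$ has no divisor $p^2q$ with $p,q$ odd primes and $q\equiv1\pmod p$. Then $H(\ZZ_n,S)\cong H(\ZZ_n,T)$ if and only if $\Cay(\ZZ_n,S-c)\cong\Cay(\ZZ_n,T-c')$ for some $c,c'\in\ZZ_n$.
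\end{cor}
\end{thmref}

\begin{thmref}{Covers}
\begin{cor}
Let $X=\Cay(\ZZ_n,S)$ and $Y=\Cay(\ZZ_n,T)$ be twin-free circulant graphs, with $8\nmid n$. Then $BX\cong BY$ if and only if either $X\cong Y$, or $n$ is even and $X\cong\Cay\bigl(\ZZ_n,T+(n/2)\bigr)$.
\end{cor}
\end{thmref}

(A graph is \emph{twin-free} if distinct vertices have distinct neighborhoods.) The conclusion of Corollary~\ref{Shifts} is false for $n=63$; see Example~\ref{Exotic}.

Section~\ref{PrelimSect} contains the definitions. Section~\ref{SuffSect} proves that the condition in Theorem~\ref{Main} is sufficient, and Sections~\ref{NormalSect} and~\ref{FrameSect} prove that it is necessary. The corollaries are derived in Section~\ref{CorSect}. The proof relies on the classification of finite simple groups through Theorem~\ref{Solvable}.

\section{Preliminaries}\label{PrelimSect}

For the sake of induction, we allow matrices with arbitrary entries.

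\begin{defn}
A \emph{coloring} of~$\ZZ_n$ is a function $a$ from~$\ZZ_n$ to any set. Its \emph{matrix} has the entry $a(y-x)$ in row~$x$ and column~$y$. An \emph{equivalence} from a coloring~$b$ to~$a$ is a pair $\psi=(\psi_0,\psi_1)$ of permutations of~$\ZZ_n$, such that
\[ b(y-x)=a\bigl(\psi_1(y)-\psi_0(x)\bigr)\quad\text{for all $x,y$.} \]
We write $b\sim a$ if there is one. A \emph{period} of~$a$ is an element~$h$, such that $a(x+h)=a(x)$ for all~$x$. Subsets of~$\ZZ_n$ are identified with their indicator functions.
\end{defn}

\begin{rem}\label{Basic}
\leavevmode
\begin{enumerate}
\item We have $H(\ZZ_n,S)\cong H(\ZZ_n,T)$ if and only if $T\sim S$. Indeed, if $s\in S$, then all components are translates of the one containing $(0,0)$, and the automorphism $(x,i)\mapsto(s-x,1-i)$ interchanges the two sides of that component. So an isomorphism can be chosen to preserve the sides.
\item\label{Periods} The cosets of the group of periods are the classes of equal rows of the matrix, and also the classes of equal columns. A subgroup of~$\ZZ_n$ is determined by its order. So equivalent colorings have the same group of periods, and both permutations in an equivalence permute its cosets.
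\end{enumerate}
\end{rem}

\begin{notation}
For a prime divisor $p$ of~$n$, let $G=G(p)=\ZZ_{p^k}$ be the corresponding factor of~$\ZZ_n$, and let $F=F(p)=\prod_{q>p}G(q)$. The components of $x\in\ZZ_n$ in these groups are $x_p$ and~$x_F$. We regard $p^s$ as an element of~$G$, and we let permutations of $G$ or~$F$ act on~$\ZZ_n$ by fixing the other coordinates.

A coset $J$ of $p^vG$ in~$G$ has \emph{rank}~$v$ (where $0\le v\le k$), and we put $J^\circ=p^vG$. An \emph{isometry} is a permutation of~$G$ that permutes the cosets of each rank.
\end{notation}

\begin{defn}
A \emph{tower} is a sequence $\cP=(\cP_0,\dots,\cP_{k-1})$ of partitions of~$G$, each refining the preceding one, such that the members of~$\cP_s$ are cosets of rank at most~$s$. Let $u_s$ be the least rank that occurs in~$\cP_s$, so $0=u_0\le u_1\le\cdots$ and $u_s\le s$.
\begin{enumerate}
\item An isometry $h$ is \emph{$\cP$-affine}, with \emph{slopes} $m_0,\dots,m_{k-1}\in\ZZ$, if
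\[ h(x+d)\equiv h(x)+m_sd\pmod{p^{s+1}} \]
whenever $h(x)\in J\in\cP_s$ and $d\in J^\circ$. The slope $m_s$ is prime to~$p$, and is determined modulo $p^{s+1-u_s}$.
\item An \emph{$s$-shift} of $J\in\cP_s$ is a $\cP$-affine isometry~$\pi$ that permutes the members of every~$\cP_j$, has all slopes $\equiv1\pmod p$, is the identity outside~$J$, and satisfies
\[ \pi(x)\equiv x+p^s\pmod{p^{s+1}}\quad\text{for }x\in J. \]
\end{enumerate}
\end{defn}

\begin{defn}\label{Frame}
The following notions are defined for all colorings~$a$ of~$\ZZ_n$, one prime at a time, starting with the largest.
\begin{enumerate}
\item For a coset $J$ in~$G$, let
\[ K_J=\{\,h\in F\mid a(x+h)=a(x)\text{ whenever }x_p\notin J\,\}, \]
and let $a^J$ be the coloring $x\mapsto\bigl(a(x),x_F+K_J\bigr)$. A permutation $\pi$ of~$G$ is a \emph{$J$-symmetry} of~$a$ if it is the identity outside~$J$, and $a\circ\pi=a\circ\nu$ for some generalized affine map~$\nu$ of~$F$ that fixes each coset of~$K_J$ and is admissible for~$a^J$.
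\item A tower $\cP$ is a \emph{frame} for~$a$ at~$p$ if each $\cP_s$ has a member $J_s^*$ of rank~$u_s$, such that every other $J\in\cP_s$ has an $s$-shift that is a $J$-symmetry of~$a$. We regard a choice of these shifts, and of the \emph{exceptional} members~$J_s^*$, as part of the frame.
\item A generalized affine map of~$G$ is \emph{admissible} for~$a$ if, for some frame, its coefficients satisfy
\begin{equation}\label{Cong}
c_w\equiv c_{w-1}\pmod{p^{s+1-w}}\quad\text{whenever }u_s<w\le s.
\end{equation}
A product $\prod f_p$ is admissible if all of its factors are.
\end{enumerate}
\end{defn}

The tower with every $\cP_s=\{G\}$ is always a frame, and it yields the affine maps. If $K_J$ consists of periods of~$a$ (for example, if $p$ is the largest prime), then the equation defining a $J$-symmetry is simply $a\circ\pi=a$. Example~\ref{Exotic} illustrates the case where $\nu$ is needed.

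\begin{lem}\label{Slopes}
Let $\cP$ be a tower.
\begin{enumerate}
\item A generalized affine map $f$ of~$G$ satisfies~\eqref{Cong} if and only if there are integers~$m_s$, such that, for all~$s$,
\begin{equation}\label{Aff}
f(x+d)\equiv f(x)+m_sd\pmod{p^{s+1}}\quad\text{for }x\in G,\ d\in p^{u_s}G.
\end{equation}
\item To each vector $m$ of slopes of a $\cP$-affine isometry, one can assign a generalized multiplier $f_m$ that satisfies~\eqref{Aff}, in such a way that $f_m \bmod p^{s+1}$ depends only on $m_0,\dots,m_s$, and $f_{(1,\dots,1)}$ is the identity. There are at most $\varphi(p^k)$ of these maps.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Condition~\eqref{Aff} says that $c_wp^w\equiv m_sp^w\pmod{p^{s+1}}$ for $u_s\le w\le s$. Such an $m_s$ exists precisely when \eqref{Cong} holds.

(2) Take $0<m_s<p^{s+1-u_s}$. A member of~$\cP_s$ of rank~$u_s$ lies in a member of~$\cP_{s-1}$, so $m_s\equiv m_{s-1}\pmod{p^{s-u_s}}$. Hence there are at most $(p-1)p^{k-1}$ vectors~$m$. Let $s(w)=\max\{s\mid u_s\le w\}$, and give $f_m$ the coefficients $c_w=m_{s(w)}$. The congruences between consecutive slopes imply
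\[ c_wp^w\equiv m_{\min(s,s(w))}\,p^w\pmod{p^{s+1}} \]
for all $s$ and~$w$, and the assertions follow.
\end{proof}

\begin{assump}\label{Induct}
Theorem~\ref{Main} will be proved for colorings, by induction on the number of prime divisors of~$n$. It is trivial for $n=1$. Until the end of Section~\ref{FrameSect}, let $p$ be the smallest prime divisor of~$n$, so $\ZZ_n=G\times F$, and assume that the theorem holds for~$F$.
\end{assump}

\begin{notation}
For $\eps\in G$, let $a_\eps$ be the coloring $z\mapsto a(\eps,z)$ of~$F$, and let $P_\eps$ be its group of periods. Thus $K_J=\bigcap_{\eps\notin J}P_\eps$. Write $b\sim_Fa$ if a single pair of permutations of~$F$ is an equivalence from $b_\eps$ to~$a_\eps$ for every~$\eps$.
\end{notation}

We may regard $a$ as the coloring $z\mapsto(a_\eps(z))_{\eps\in G}$ of~$F$. This turns $\sim_F$ into~$\sim$, and does not change the frames at the primes larger than~$p$.

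\begin{lem}\label{Sym}
\leavevmode
\begin{enumerate}
\item A permutation $\pi$ of~$G$ that is the identity outside~$J$ is a $J$-symmetry if and only if $a\circ\pi\sim_Fa$ by means of a pair $(\nu_0,\nu_1)$ that fixes every coset of~$K_J$. In particular, the $J$-symmetries form a group.
\item If $\sigma$ is an isometry with $a\circ\sigma\sim_Fa$, and $\pi$ is a $\sigma(J)$-symmetry, then $\sigma^{-1}\pi\sigma$ is a $J$-symmetry.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The definition says that $a^J\circ\pi=a^J\circ\nu$ for some~$\nu$ that is admissible for~$a^J$. By Assumption~\ref{Induct}, this means $a^J\circ\pi\sim_Fa^J$. A pair that realizes this satisfies $\nu_1(z')-\nu_0(z)\equiv z'-z\pmod{K_J}$. So $\nu_0$ and~$\nu_1$ induce the same translation of $F/K_J$, which can be subtracted from both.

(2) Let $\eta$ and $\nu$ be pairs that correspond to $\sigma$ and~$\pi$. By Remark~\ref{Basic}(\ref{Periods}), we have $K_{\sigma(J)}=K_J$, and $\eta$ permutes the cosets of this group. So $\eta\nu\eta^{-1}$ is a pair as in~(1) for $\sigma^{-1}\pi\sigma$.
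\end{proof}

\section{A condition that implies isomorphism}\label{SuffSect}

\begin{prop}\label{Suff}
If a generalized affine map $f$ of~$G$ is admissible for~$a$, then $a\circ f\sim a$.
\end{prop}

\begin{proof}
Let $\cP$ be a frame for which $f$ satisfies~\eqref{Aff}. For $\theta\colon G\times G\to G$, let $M_\theta$ be the matrix with the entry $a\bigl(\theta(x,y),z'-z\bigr)$ in row $(x,z)$ and column $(y,z')$. Say that $\theta$ is \emph{flat} if, for all~$j$,
\[ \theta(x+d,y+d')\equiv\theta(x,y)+d'-d\pmod{p^{j+1}} \]
whenever $\theta(x,y)\in L\in\cP_j$ and $d,d'\in L^\circ$.

By~\eqref{Aff}, the function $\theta(x,y)=f\bigl(f^{-1}(y)-f^{-1}(x)\bigr)$ is flat, and $M_\theta$ is obtained from the matrix of $a\circ f$ by permuting rows and columns. Suppose now that $\theta$ is any flat function with $\theta(x,y)\equiv y-x\pmod{p^s}$. We will permute rows and columns of~$M_\theta$ to obtain a flat function that satisfies this congruence modulo~$p^{s+1}$. After $k$ steps, we will have the matrix of~$a$. The congruence modulo~$p^s$ is retained throughout the step, so flatness only needs to be checked for $j\ge s$.

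For $J\in\cP_s$, a \emph{$J$-block} is a set $X\times Y$, where $X$ is a coset of~$J^\circ$ and $Y=X+J$. Since $J$ has rank at most~$s$, we have $\theta(x,y)\in J$ if and only if $(x,y)$ is in a $J$-block. By flatness, the \emph{error} $\theta(x,y)-(y-x)$ is constant modulo~$p^{s+1}$ on each block.

Each coset $Y$ of $p^{u_s}G$ is the column set of exactly one $J_s^*$-block. Let $e_Y\in p^sG$ represent the error on that block, and replace $\theta(x,y)$ with $\theta(x,y-e_Y)$ for $y\in Y$. This permutation of the columns commutes with translations by $p^{u_s}G$, so it preserves flatness. The error is now zero on all $J_s^*$-blocks.

It remains to show that we can add $p^s$ to the error on any other $J$-block $X\times Y$, without changing the remaining errors. Let $\pi$ be the $s$-shift of~$J$, and let $m$ be its vector of slopes. We may take $m_0=\dots=m_s=1$, so $f_m$ is the identity modulo~$p^{s+1}$. Choose $x_0\in X$, and define an isometry~$r_0$ by
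\[ r_0(x_0+d)=x_0+f_m(d)\ \text{ for }d\in J^\circ,\qquad r_0(x)=x\ \text{ for }x\notin X. \]
Define $r_1$ in the same way, using~$Y$, and put
\[ \theta'\bigl(r_0(x),r_1(y)\bigr)=\begin{cases}\pi\bigl(\theta(x,y)\bigr)&\text{if }(x,y)\in X\times Y,\\ \theta(x,y)&\text{otherwise.}\end{cases} \]
This has the desired effect on the errors.

To see that $M_{\theta'}$ is obtained by permuting rows and columns, let $(\nu_0,\nu_1)$ be as in Lemma~\ref{Sym}. Apply $\nu_0$ to the $F$-coordinate of the rows over~$X$, and $\nu_1$ to that of the columns over~$Y$. On $X\times Y$, this replaces $\theta$ with $\pi\circ\theta$. The other entries in these rows and columns have $\theta(x,y)\notin J$, so they do not change, because each $\nu_i$ fixes the cosets of~$K_J$. Then apply $r_0$ and~$r_1$.

Finally, we check that $\theta'$ is flat. Let $L\in\cP_j$, with $j\ge s$. If $L\subseteq J$, then $\pi^{-1}(L)\in\cP_j$. On $X\times Y$, the maps $\pi$, $r_0$, and~$r_1$ all multiply the relevant displacements in~$L^\circ$ by $m_j$ modulo~$p^{j+1}$, so flatness is preserved there. The other $J$-blocks are untouched.

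Otherwise, $L$ is disjoint from~$J$. Then $\pi$ is the identity on~$L$, so $m_jd\equiv d\pmod{p^{j+1}}$ for $d\in L^\circ$. It suffices to show that
\[ r_i(x+d)\equiv r_i(x)+d\pmod{p^{j+1}}\quad\text{for }x\in G,\ d\in L^\circ. \]
If $L^\circ\subseteq J^\circ$, this is immediate from~\eqref{Aff}. If $J^\circ\subseteq L^\circ$, then \eqref{Aff} shows that $r_i$ is the identity modulo~$p^{j+1}$.
\end{proof}

\section{A normal form for equivalences}\label{NormalSect}

Following Babai \cite{Babai}, we study an equivalence by means of the second cyclic group of automorphisms that it provides.

\begin{thm}[Muzychuk {\cite[Thms.~1.8 and~4.9]{Muz99}}; see {\cite[Thm.~2.1]{MP}}]\label{Solvable}
Let $C$ be the group of translations of\/~$\ZZ_n$, and let $D$ be a regular cyclic group of permutations of\/~$\ZZ_n$. There exists $h\in\langle C,D\rangle$, such that $\langle C,hDh^{-1}\rangle$ is solvable and permutes the cosets of $F(q)$, for every prime $q\mid n$.
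\end{thm}

\begin{defn}
A permutation $g$ of $\ZZ_{q^l}$ is \emph{uniform} if there are \emph{digit factors} $\mu_w(g)\in\ZZ_q^\times$, for $0\le w<l$, such that
\[ g(x+q^w)\equiv g(x)+\mu_w(g)\,q^w\pmod{q^{w+1}}\quad\text{for all }x. \]
A permutation $\psi$ of~$\ZZ_n$ is \emph{triangular} if, for each prime $q\mid n$, we have $\psi(x)_q=g(x_q)$, where $g$ is a uniform permutation that depends only on the coordinates $x_r$ with $r<q$. We call $\mu_w(g)$ the digit factor of~$\psi$ at the point~$x$ and the \emph{digit} $(q,w)$.
\end{defn}

The uniform permutations form a group of isometries. Each $\mu_w$ is a homomorphism, and the common kernel of these homomorphisms is a $q$-group (an iterated wreath product of copies of~$\ZZ_q$). Hence the triangular permutations form a solvable group.

Henceforth, $C$ denotes the group $\ZZ_n$, acting by the same translation on rows and columns. Subscripts $q$ and~$q'$ denote the Sylow $q$-subgroup of a cyclic group and its complement.

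\begin{lem}\label{Reduced}
If $b\sim a$, then there is an equivalence $\psi$ from $b$ to~$a$ that is \emph{reduced}, in the following sense: $\psi_0$ and~$\psi_1$ are triangular, and, for $D=\psi C\psi^{-1}$, the group $\langle C_p,D_p\rangle$ is a $p$-group and $\langle C_{p'},D_{p'}\rangle$ has order prime to~$p$.

If a triangular equivalence is given, then there is a reduced one with the same digit factors at the prime~$p$.
\end{lem}

\begin{proof}
Start with any equivalence $\psi$. The group $\Gamma=\langle C,D\rangle$ consists of equivalences from~$a$ to itself. So we may replace $\psi$ with $h\psi$, for any $h\in\Gamma$. This conjugates~$D$ and does not enlarge~$\Gamma$. By applying Theorem~\ref{Solvable} to the rows and then to the columns, we may assume that $\Gamma$ is solvable and permutes the cosets of each $F(q)$ on both sides.

For each prime~$q$, choose a Hall $q'$-subgroup of~$\Gamma$ containing~$C_{q'}$, and another containing~$D_{q'}$. By P.~Hall's theorem on Sylow systems \cite[\S I.4]{DH}, the two families are simultaneously conjugate. So we may assume that $\langle C_{q'},D_{q'}\rangle$ has order prime to~$q$, for all~$q$. Then $\langle C_q,D_q\rangle$ is a $q$-group, for all~$q$.

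A regular cyclic group has only one block system with a given block size, so $\psi_i$ permutes the cosets of each $F(q)$. Hence $\psi_i(x)_q=g(x_q)$, where the permutation $g$ of $G(q)=\ZZ_{q^l}$ depends only on the earlier coordinates. The translation group of~$G(q)$ and its conjugate by~$g$ generate a $q$-group. The center of this $q$-group lies in both of these regular abelian groups, so they share their subgroup of order~$q$, and this subgroup is central. This gives the required congruence for $w=l-1$. Passing to the orbits of this subgroup and repeating, we see that $g$ is uniform.

If $\psi$ is triangular at the outset, then Theorem~\ref{Solvable} is not needed, and all elements of~$\Gamma$ have digit factors~$1$ at~$p$.
\end{proof}

\begin{lem}\label{Local}
Let $(g_0,g_1)$ be an equivalence from $b$ to~$a$, where these are colorings of~$\ZZ_{p^k}$. If $g_0$ and~$g_1$ are uniform, and $\mu_0(g_0)\ne\mu_0(g_1)$, then $a$ is constant.
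\end{lem}

\begin{proof}
The hypothesis implies that $p$ is odd. Suppose $a$ is not constant. After factoring out the periods, we may assume that $a$ has no nonzero period. Let $N$ be the subgroup of order~$p$, so the set
\[ E=\{\,\eps\mid a\text{ is not constant on }\eps+N\,\} \]
is nonempty. Choose $t\in E$, and let $U=\langle E-t\rangle\supseteq N$.

The group $\Gamma=\langle C,gCg^{-1}\rangle$ has all digit factors equal to~$1$, so it is a $p$-group and commutes with translations by~$N$. It acts on $H(\ZZ_{p^k},E)$, because $y-x\in E$ if and only if the submatrix on $(x+N)\times(y+N)$ is not constant. One component of this graph has row set~$U$ and column set $t+U$. Let $Q$ be the group induced on this component by its stabilizer, so $Q$ contains the group $\overline U$ of translations by~$U$.

The conjugate by~$g$ of translation by~$1$ adds $\mu_0(g_i)$ modulo~$p$ on side~$i$. Composing it with a translation gives an element of~$\Gamma$ that fixes row~$0$ but fixes no column. So $Q\ne\overline U$. Since $Q$ is a $p$-group, some $\sigma\in Q$ of order~$p$ normalizes~$\overline U$ and fixes row~$0$. It acts by $x\mapsto mx$ on rows and by $t+y\mapsto t+my+c$ on columns, for some $m\in\ZZ$ and $c\in U$. As $p$ is odd and $\sigma^p=1$, we have $m\equiv1$ modulo both $p$ and $|U|/p$. Also, $(1+m+\dots+m^{p-1})c=0$, and the sum in parentheses is congruent to~$p$ modulo~$p^2$. So $c\in N$.

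Therefore $\sigma$ fixes each coset of~$N$ in the component, and acts on it by a translation. Adjacent cosets are translated by the same amount, because a nonconstant function on a coset of~$N$ has no nonzero period. By connectivity, $\sigma=1$, which is a contradiction.
\end{proof}

\begin{prop}\label{Fibers}
Let $\psi$ be a reduced equivalence from $b$ to~$a$, and write $\psi_i(x,z)=\bigl(g_i(x),\rho_{i,x}(z)\bigr)$ for $x\in G$ and $z\in F$.
\begin{enumerate}
\item For $\eps,\eps'\in G$, the permutations $\rho_{i,x}$ act on $F/(P_\eps+P_{\eps'})$, and this action depends only on~$i$ and the coset $x+\langle\eps-\eps'\rangle$. If no prime divisor of~$n$ is congruent to~$1$ modulo~$p$, then $\rho_{i,x}$ does not depend on~$x$.
\item If $\mu_w(g_0)\ne\mu_w(g_1)$, then $p^w$ is a period of~$a$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the number of prime divisors of~$n$. By the last assertion of Lemma~\ref{Reduced}, the induction hypothesis yields~(2) for all triangular equivalences on groups whose order has fewer prime divisors. Note that
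\begin{equation}\label{FiberEq}
(\rho_{0,x},\rho_{1,y})\text{ is an equivalence from }b_{y-x}\text{ to }a_{g_1(y)-g_0(x)}.
\end{equation}

(1) By~\eqref{FiberEq} and Remark~\ref{Basic}(\ref{Periods}), every $\rho_{i,x}$ permutes the cosets of every~$P_\eps$. So it also permutes the cosets of $K=P_\eps+P_{\eps'}$.

Fix a digit $(q,w)$ with $q>p$. Take the digit factor of~$\psi_i$ at $(x,z)$, and let $\omega_i(x)$ be its component in the Sylow $p$-subgroup of~$\ZZ_q^\times$. We claim that this does not depend on~$z$. Some element of~$D_{p'}$ maps $\psi_i(x,z)$ to $\psi_i(x,z')$, and some element of~$C_{p'}$ maps it back. Their product has order prime to~$p$, so the same is true of its digit factor at the fixed point $\psi_i(x,z)$. This is the ratio of the digit factors of~$\psi_i$ at $(x,z')$ and $(x,z)$, which proves the claim.

Suppose the element $q^w$ of $G(q)$ is not in~$P_\eps$, and let $g_1(y)-g_0(x)=\eps$. On some coset of $G(q)\times F(q)$, the coloring $a_\eps$ does not have the period~$q^w$. Restrict~\eqref{FiberEq} to a corresponding pair of cosets, and apply~(2) to the group $G(q)\times F(q)$. This shows that $\omega_0(x)=\omega_1(y)$. Hence, if $q^w\notin K$, then, for all $x\in G$,
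\[ \omega_1g_1^{-1}(x+\eps)=\omega_0g_0^{-1}(x)=\omega_1g_1^{-1}(x+\eps'). \]
Since each $g_i$ is an isometry, $\omega_i$ is constant on the cosets of $\langle\eps-\eps'\rangle$.

Now let $x'\in x+\langle\eps-\eps'\rangle$, and put $\sigma=\rho_{i,x'}\rho_{i,x}^{-1}$. The digits of $F/K$ are those with $q^w\notin K$. So $\sigma$ induces a triangular permutation of $F/K$ whose digit factors all have order prime to~$p$. Such permutations form a group of order prime to~$p$. On the other hand, $\sigma$ is induced on $\{g_i(x)\}\times F$ by an element of $\langle C_p,D_p\rangle$ that stabilizes this set, so its order is a power of~$p$. Hence $\sigma$ is trivial on $F/K$. If no prime divisor of~$n$ is congruent to~$1$ modulo~$p$, then every $\omega_i$ is trivial, and this argument applies with $K=0$ and arbitrary~$x'$.

(2) Write any $\eps\in G$ as $g_1(y)-g_0(x)$, and let $\eps'=g_1(y+p^w)-g_0(x+p^w)$. Then $\langle\eps-\eps'\rangle=p^wG$, and $P_\eps=P_{\eps'}$ by~\eqref{FiberEq}. So (1) shows that, for every~$\eps$, the action of $\rho_{i,x}$ on $F/P_\eps$ depends only on~$i$ and $x+p^wG$. Therefore, for fixed $x,y$ and all $d,d'\in p^wG$,
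\[ a_{g_1(y+d')-g_0(x+d)}\bigl(\rho_{1,y}(z')-\rho_{0,x}(z)\bigr)=b_{y-x+d'-d}(z'-z). \]
Hence the coloring $a_{g_1(y+d')-g_0(x+d)}$ depends only on $d'-d$. This means that the maps $d\mapsto g_0(x+d)-g_0(x)$ and $d\mapsto g_1(y+d)-g_1(y)$ form an equivalence from some coloring of $p^wG$ to the coloring $d\mapsto a_{\eps+d}$. The latter is constant, by Lemma~\ref{Local}.
\end{proof}

Only the following consequence will be used in the rest of the paper.

\begin{cor}\label{Pairs}
If $b\sim a$, then there are uniform permutations $g_0,g_1$ of~$G$, with the same digit factors, such that the isometries
\[ \gamma_x(\delta)=g_1(x+\delta)-g_0(x)\qquad(x\in G) \]
have the following properties.
\begin{enumerate}
\item $b\sim_Fa\circ\gamma_0$.
\item For a coset $J$ of rank $v\ge1$, let $\pi_{x,J}$ agree with $\gamma_{x+p^{v-1}}\gamma_x^{-1}$ on~$J$, and be the identity elsewhere. Then $\pi_{x,J}$ is a $J$-symmetry of~$a$. If no prime divisor of~$n$ is congruent to~$1$ modulo~$p$, then $a\circ\pi_{x,J}=a$.
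\end{enumerate}
\end{cor}

\begin{proof}
Use the notation of Proposition~\ref{Fibers}. For each $w$ with $\mu_w(g_0)\ne\mu_w(g_1)$, precede $g_1$ by the permutation that multiplies the $w$th digit by $\mu_w(g_0)/\mu_w(g_1)$ modulo~$p$, without carrying. This only changes the values of~$g_1$ by periods of~$a$. So \eqref{FiberEq} still holds, with the same $\rho_{i,x}$, and the digit factors now agree.

We will use a gluing principle. Suppose $(\sigma_\eps)_{\eps\in G}$ is a family of triangular permutations of~$F$, such that $\sigma_\eps\equiv\sigma_{\eps'}\pmod{P_\eps+P_{\eps'}}$ pointwise, for all $\eps,\eps'$. Then there is a permutation~$\sigma$ with $\sigma\equiv\sigma_\eps\pmod{P_\eps}$ for all~$\eps$. Namely, take the $q$-coordinate of~$\sigma$ from a~$\sigma_\eps$ for which $P_\eps\cap G(q)$ is smallest. The result is triangular, so it is a permutation.

(1) By Proposition~\ref{Fibers}(1), the family $\sigma_{\gamma_0(y)}=\rho_{1,y}$ can be glued. The pair $(\rho_{0,0},\sigma)$ shows that $b\sim_Fa\circ\gamma_0$.

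(2) Let $e=p^{v-1}$. Since the digit factors agree, $\gamma_{x+e}\equiv\gamma_x\pmod{p^v}$, so $\pi=\pi_{x,J}$ is a permutation. For $\eps=g_1(y)-g_0(x)\in J$, the pair
\[ \bigl(\rho_{0,x}\rho_{0,x+e}^{-1},\ \rho_{1,y}\rho_{1,y+e}^{-1}\bigr) \]
is an equivalence from $a_{\pi(\eps)}$ to~$a_\eps$. For $\eps\notin J$, use the identity pair. By Proposition~\ref{Fibers}(1), both resulting families can be glued. Indeed, if $\eps,\eps'\in J$, then the corresponding values of~$y$ differ by an element of $\langle\eps-\eps'\rangle$, and if only one of them is in~$J$, then $e\in\langle\eps-\eps'\rangle$. The glued permutations are the identity modulo $\bigcap_{\eps\notin J}P_\eps=K_J$, so Lemma~\ref{Sym} applies. If $\rho_{i,x}$ does not depend on~$x$, then all of the pairs are the identity, so $a\circ\pi=a$.
\end{proof}

\section{Construction of a frame}\label{FrameSect}

Fix the coloring~$a$. For each $b\sim a$, choose a pair $(g_0,g_1)$ as in Corollary~\ref{Pairs}, and let $\Phi$ be the set of these pairs. Let $\Pi$ be the group generated by all of the associated permutations~$\pi_{x,J}$. Every $\pi\in\Pi$ is uniform, has all digit factors equal to~$1$, and satisfies $a\circ\pi\sim_Fa$. Write
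\[ \Delta_wg(x)=g(x+p^w)-g(x). \]

\begin{defn}
Let $0\le s<k$. An element $\eps\in G$ is \emph{$w$-balanced} at level~$s$ if
\[ \Delta_wg_1(y)\equiv\Delta_wg_0(x)\pmod{p^{s+1}} \]
whenever $(g_0,g_1)\in\Phi$ and $g_1(y)-g_0(x)$ is in the $\Pi$-orbit of~$\eps$. A coset of rank~$w$ is \emph{rigid} at level~$s$ if all of its elements are $w$-balanced. Let $\cP_s$ be the set of maximal rigid cosets at level~$s$.
\end{defn}

Cosets of rank~$s$ are rigid at level~$s$, because $g_0$ and~$g_1$ have the same digit factors. Rigidity at level~$s$ implies rigidity at level $s-1$. So $\cP$ is a tower, and $\Pi$ permutes the members of each~$\cP_s$. In the next three results, we work at a fixed level~$s$, and ``constant'' and ``affine'' are understood modulo~$p^{s+1}$.

\begin{lem}\label{Balanced}
Let $(g_0,g_1)\in\Phi$.
\begin{enumerate}
\item If $L$ is rigid of rank~$w$, and $g_1(y)-g_0(x)\in L$, then $g_0$ is affine on $x+L^\circ$, and $g_1$ is affine on $y+L^\circ$, with the same slope. The elements of~$L$ are $w'$-balanced for all $w'\ge w$.
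\item If $\eps$ and~$\eps'$ are $w$-balanced, and $\eps\not\equiv\eps'\pmod{p^v}$, then $\Delta_wg_0$ and $\Delta_wg_1$ are constant on every coset of $p^{v-1}G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the congruence $\Delta_wg_1(y)\equiv\Delta_wg_0(x)$, we can let $x$ and~$y$ vary independently in their cosets of~$L^\circ$. This gives the first assertion. The second follows by applying the first to all images of~$L$ under~$\Pi$.

(2) The functions $E_i=(\Delta_wg_i)\circ g_i^{-1}$ satisfy $E_1(x+\eps)\equiv E_0(x)\equiv E_1(x+\eps')$ for all~$x$. So both are constant on the cosets of $\langle\eps-\eps'\rangle\supseteq p^{v-1}G$. Now use the fact that $g_i$ is an isometry.
\end{proof}

\begin{lem}\label{AllAffine}
Every $\gamma_x$ is $\cP$-affine. Every element of\/~$\Pi$ is $\cP$-affine, with slopes $\equiv1\pmod p$.
\end{lem}

\begin{proof}
Applying Lemma~\ref{Balanced}(1) to a member of~$\cP_s$ of rank~$u_s$ shows that $g_0$ is affine on each coset $x+p^{u_s}G$, with some slope $m_s(x)$. Applying it to all of the members shows that $\gamma_x$ is $\cP$-affine, with slopes $m_s(x)$.

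Since $\Pi$ preserves~$\cP$, it now suffices to consider a generator $\pi=\pi_{x,J}$, where $J$ has rank~$v$. If $J$ is properly contained in a member of~$\cP_s$, then its elements are $(v-1)$-balanced, so $\pi$ is the identity modulo~$p^{s+1}$.

Otherwise, $J$ is a union of members of~$\cP_s$. Then $\pi$ is affine with slope $m=m_s(x+p^{v-1})/m_s(x)$ on the members inside~$J$, and with slope~$1$ on those outside~$J$. Consider the least rank of a member inside~$J$ and the least rank of a member outside~$J$, and let $w$ be the larger of the two. There are $w$-balanced elements both inside and outside~$J$, so Lemma~\ref{Balanced}(2) gives $mp^w\equiv p^w\pmod{p^{s+1}}$. Hence, on the side where all ranks are at least~$w$, the slopes $m$ and~$1$ are interchangeable. So one slope serves for all members. It is $\equiv1\pmod p$ because $\mu_s(\pi)=1$.
\end{proof}

\begin{prop}\label{IsFrame}
The tower $\cP$ is a frame for~$a$, and its shifts can be chosen in~$\Pi$.
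\end{prop}

\begin{proof}
If $\cP_s=\{G\}$, there is nothing to prove at level~$s$. So let $J\in\cP_s$ have rank $v\ge1$. Say that a coset of rank~$v$ is \emph{still} if its elements are $(v-1)$-balanced.

\medskip\noindent\textbf{Claim 1.} \emph{If $J$ is still, then no other coset of rank~$v$ is still.}
Otherwise, Lemma~\ref{Balanced}(2) shows that each $\Delta_{v-1}g_i$ is constant on the cosets of $p^{v-1}G$. Since $J$ is still, it follows that $J+p^{v-1}G$ is rigid. This contradicts the maximality of~$J$.

\medskip\noindent\textbf{Claim 2.} \emph{If $J$ is not still, and some other coset of rank~$v$ is rigid, then $\Pi$ contains an $s$-shift of~$J$ that is a $J$-symmetry.}
By Lemma~\ref{Balanced}(2), we have $\Delta_{v-1}\Delta_vg_i\equiv0\pmod{p^{s+1}}$. Difference operators commute, so $\Delta_{v-1}g_i$ is constant on the cosets of $p^vG$. Hence, for every $\sigma\in\Pi$, each generator $\pi_{x,\sigma(J)}$ acts on $\sigma(J)$ as a translation modulo~$p^{s+1}$. Since $J$ is not still, one of these translations is nonzero. By Lemma~\ref{AllAffine}, $\sigma$ is affine on~$J$, so $\sigma^{-1}\pi_{x,\sigma(J)}\sigma$ acts on~$J$ as a nonzero translation modulo~$p^{s+1}$. Some power of it translates by~$p^s$. This power is an $s$-shift by Lemma~\ref{AllAffine}, and a $J$-symmetry by Lemma~\ref{Sym}.

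\medskip
If $v>u_s$, then the cosets of rank~$v$ inside a member of rank~$u_s$ are both rigid and still. So the two claims provide a shift of~$J$. If there are several members of rank~$u_s$, then at most one is still, and the others have shifts. If there is only one, we let it be exceptional.
\end{proof}

\begin{lem}\label{Straighten}
If $h$ is a $\cP$-affine isometry, then there are $\pi\in\Pi$ and $t\in G$, such that $\pi h=f_m+t$, where $m$ is the vector of slopes of~$\pi h$.
\end{lem}

\begin{proof}
Since $\Pi$ preserves~$\cP$, every $\pi h$ is $\cP$-affine. Suppose that $h\equiv f_m+t\pmod{p^s}$, where $m$ is the vector of slopes of~$h$. (This is vacuous for $s=0$.) For each $J\in\cP_s$, the difference $h-f_m-t$ is constant modulo~$p^{s+1}$ on $h^{-1}(J)$. Make it vanish for $J=J_s^*$ by adding a multiple of~$p^s$ to~$t$. Make it vanish for each other~$J$ by multiplying $h$ on the left by a power of the $s$-shift of~$J$. This does not change the slopes $m_0,\dots,m_s$, so it does not change $f_m$ modulo~$p^{s+1}$. The congruence therefore holds modulo~$p^{s+1}$ for the new~$h$, and induction on~$s$ completes the proof.
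\end{proof}

\begin{thm}\label{Main}
Let $a$ and $b$ be colorings of\/~$\ZZ_n$.
\begin{enumerate}
\item We have $b\sim a$ if and only if $b=a\circ f$ for some generalized affine map~$f$ that is admissible for~$a$.
\item One frame for~$a$ can be chosen at each prime~$p$, so that every $b\sim a$ is obtained from a map whose factors have the form $f_m+t$ for these frames. In particular, at most $n\varphi(n)$ colorings are equivalent to~$a$.
\item The frames in~\textup{(2)} can be chosen so that, whenever no prime divisor of~$n$ is congruent to~$1$ modulo~$p$, the shifts at~$p$ satisfy $a\circ\pi=a$.
\end{enumerate}
\end{thm}

\begin{proof}
We complete the induction begun in Assumption~\ref{Induct}, so $p$ is again the smallest prime. Suppose $f=f_p\times f'$ is admissible, where $f'$ acts on~$F$. Then $a\circ f'\sim_Fa$ by induction, so $a\circ f\sim_Fa\circ f_p$. Also, $a\circ f_p\sim a$ by Proposition~\ref{Suff}.

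Conversely, suppose $b\sim a$, so $b\sim_Fa\circ\gamma_0$ for a pair in~$\Phi$. By Lemmas \ref{AllAffine} and~\ref{Straighten}, there is some $\pi\in\Pi$, such that $f_p=\pi\gamma_0$ has the form $f_m+t$. This map is admissible, by Proposition~\ref{IsFrame}. Since $a\circ\pi\sim_Fa$, we have $b\sim_Fa\circ f_p$, so $b\circ f_p^{-1}\sim_Fa$. By induction, $b\circ f_p^{-1}=a\circ f'$, where $f'$ has the required form for frames that depend only on~$a$. The frame $\cP$ is also independent of~$b$. This proves (1) and~(2), the bound being a consequence of Lemma~\ref{Slopes}. Finally, (3) holds at~$p$ by Corollary~\ref{Pairs}(2), and at the larger primes by induction.
\end{proof}

The version stated in the introduction follows by Remark~\ref{Basic}.

\section{Consequences and an example}\label{CorSect}

In this section, $p$ is an arbitrary prime divisor of~$n$. Note that every generalized affine map of $\ZZ_p$ or~$\ZZ_4$ is affine.

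\begin{cor}\label{Adam}
All subsets of\/~$\ZZ_n$ with isomorphic Haar graphs are affinely equivalent if and only if $n$ is square-free, or twice a square-free number, or $n=9$.
\end{cor}

\begin{proof}
($\Leftarrow$) Write $S=f(T)$, with $f$ admissible. If $f$ is not affine, then $n=9$ and $\cP_1\ne\{G\}$, so $S$ is a union of cosets of $3\ZZ_9$ outside~$J_1^*$. Modulo~$3$, the map $f$ agrees with an affine map~$g$. Subsets of a coset of $3\ZZ_9$ that have the same size are translates, so $S$ is a translate of $g(T)$.

($\Rightarrow$) Suppose $n\ne9$, and either $p$ is odd and $p^2\mid n$, or $p=2$ and $8\mid n$. Choose an integer $c\equiv1\pmod{n/p^2}$ that is prime to~$p$ and is not congruent to $1$ or $p-1$ modulo~$n/p$. (Take $c=1+n/p^2$ if $p^3\mid n$, and take $c\equiv2\pmod p$ otherwise.) Let $N=\langle n/p\rangle$. Using ordinary residues modulo~$n$, put
\[ S=\{0,p\}\cup(1+N),\qquad T=\{0,p\}\cup(c+N). \]
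Since $p(c-1)\in N$, the map $x+py\mapsto cx+py$ (for $0\le x<p$) is an isomorphism from $\Cay(\ZZ_n,S)$ to $\Cay(\ZZ_n,T)$. An affine map from $S$ to~$T$ would send $1+N$ to $c+N$, because these are the only cosets of~$N$ in the two sets. So it would preserve $\{0,p\}$. But any affine map that preserves $\{0,p\}$ sends $1+N$ to either $1+N$ or $p-1+N$.
\end{proof}

Recall that $S$ is a \emph{difference set} if $|S\cap(S+h)|$ has the same value~$\lambda$ for all $h\ne0$. Its \emph{design} has the translates of~$S$ as blocks.

\begin{cor}\label{DiffSets}
Two difference sets in~$\ZZ_n$ have isomorphic designs if and only if they are affinely equivalent.
\end{cor}

\begin{proof}
The designs of $S$ and~$T$ are isomorphic precisely when $T\sim S$. So it suffices to show that every admissible map for~$S$ is affine. Let $N=|S|-\lambda$. We may assume $N>1$, since otherwise $S$ or its complement has at most one element, and the corollary is clear.

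Suppose $f_p$ is not affine, so $k\ge2$ and $\cP_{k-1}\ne\{G\}$. Either $K_J\ne0$ for some $J\in\cP_{k-1}$, or the $(k-1)$-shifts show that $S$ is invariant under translation by $p^{k-1}$ outside $J_{k-1}^*$. In both cases, there is a coset $I$ of $p\ZZ_n$ and a nonzero $h\in p\ZZ_n$, such that $(S\setminus I)+h=S\setminus I$.

The symmetric difference of $S$ and $S+h$ has $2N$ elements and lies in~$I$, so $n\ge2pN$. Also, $|S\setminus I|\le\lambda$. The sum of any nontrivial character over~$S$ has absolute value~$\sqrt N$, so using the characters of order~$p$ gives
\[ \lambda\ge|S\setminus I|\ge(1-1/p)\bigl(|S|-\sqrt N\bigr)\ge\tfrac12\bigl(\lambda+N-\sqrt N\bigr). \]
Hence $\lambda\ge\alpha$, where $\alpha=N-\sqrt N>0$. The same argument applies to the complement of~$S$, whose parameter $\lambda'=n-2N-\lambda$ satisfies $\lambda\lambda'=N^2-N$. Therefore
\[ 0\le(\lambda-\alpha)(\lambda'-\alpha)=\alpha(4N-n). \]
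It follows that $p=2$ and $n=4N$. Turyn \cite{Turyn} proved that a cyclic difference set with $n=4N$ has $N$ odd. So $G=\ZZ_4$, and $f_p$ is affine after all.
\end{proof}

The remaining corollaries need two lemmas. Say that $a$ is \emph{$p^s$-periodic on} a subset $J$ of~$G$ if $a(x+p^s)=a(x)$ whenever $x_p\in J$.

\begin{lem}\label{Periodic}
Let $\cP$ be a frame for~$a$ at an odd prime~$p$, and let $J\in\cP_s$ be nonexceptional. Assume $a\circ\pi=a$ whenever $j\ge s$ and $\pi$ is the $j$-shift of a member of~$\cP_j$ contained in~$J$. Then $a$ is $p^s$-periodic on~$J$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group generated by these shifts. We claim that, for $x\in J$ and $s\le j<k$, there exists $\sigma\in\Gamma$, such that $\sigma(x)-x$ generates $p^jG$. This is true for $j=s$. Given $\sigma$ for some $j<k-1$, let $x\in L\in\cP_{j+1}$.

If $L$ has rank $j+1$, then $L\ne\sigma(L)$, so one of these two members is nonexceptional. Its shift, or a conjugate of it by~$\sigma$, establishes the claim for $j+1$. Otherwise, $\sigma$ is affine modulo $p^{j+2}$ on $x+p^jG$, with a slope $m\equiv1\pmod p$. Since $p$ is odd,
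\[ \sigma^p(x)-x\equiv(1+m+\dots+m^{p-1})\bigl(\sigma(x)-x\bigr)\equiv p\bigl(\sigma(x)-x\bigr)\pmod{p^{j+2}}. \]
This proves the claim. The powers of~$\sigma$ move $x$ into every coset of $p^{j+1}G$ in $x+p^jG$. By correcting one digit at a time, we see that the $\Gamma$-orbit of~$x$ contains $x+p^sG$.
\end{proof}

\begin{lem}\label{Center}
Let $S=f(T)$, where $f$ is admissible for~$S$, and let $c\in\ZZ_n$. For each $p$ such that $f_p$ is not affine, and each~$s$, assume that $S$ is $p^s$-periodic on the complement of $c_p+p^{u_s}G$. Then $\Cay(\ZZ_n,S-c)\cong\Cay(\ZZ_n,T-c')$, where $c'=f^{-1}(c)$.
\end{lem}

\begin{proof}
Let $g(x)=f(x+c')-c$. It suffices to show that $c+g(y)-g(x)\in S$ if and only if $c+g(y-x)\in S$. We pass from one of these elements to the other by changing one coordinate at a time. Their $p$-coordinates agree if $f_p$ is affine or $x_p=y_p$. Otherwise, let $\langle y_p-x_p\rangle=p^rG$, and let $s$ be minimal with $u_s>r$, or let $s=k$ if there is no such index. Since $u_{s-1}\le r$, we see from~\eqref{Aff} that the two $p$-coordinates are congruent modulo~$p^s$. If $s<k$, then both are outside $c_p+p^{u_s}G$, so the assumption applies.
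\end{proof}

\begin{cor}\label{Shifts}
Assume that $8\nmid n$, and that $n$ has no divisor $p^2q$ with $p,q$ odd primes and $q\equiv1\pmod p$. Then $H(\ZZ_n,S)\cong H(\ZZ_n,T)$ if and only if $\Cay(\ZZ_n,S-c)\cong\Cay(\ZZ_n,T-c')$ for some $c,c'\in\ZZ_n$.
\end{cor}

\begin{proof}
Sufficiency is clear. For necessity, use the frames of Theorem~\ref{Main}(3). If $f_p$ is not affine, then $p$ is odd and $p^2\mid n$. So Lemma~\ref{Periodic} shows that $S$ is $p^s$-periodic outside~$J_s^*$, for all~$s$. Take the largest~$j$ for which $p^j$ is not a period of~$S$, and let $c_p$ be the $p$-coordinate of a point where this periodicity fails. (If there is no such~$j$, any $c_p$ will do.) Then $c_p\in J_s^*$ for all $s\le j$, so Lemma~\ref{Center} applies.
\end{proof}

\begin{cor}\label{Covers}
Let $X=\Cay(\ZZ_n,S)$ and $Y=\Cay(\ZZ_n,T)$ be twin-free circulant graphs, with $8\nmid n$. Then $BX\cong BY$ if and only if either $X\cong Y$, or $n$ is even and $X\cong\Cay\bigl(\ZZ_n,T+(n/2)\bigr)$.
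\end{cor}

\begin{proof}
Again, sufficiency is clear. Consider a frame for~$S$ at an odd prime~$p$. If a coset $J$ does not contain~$0$, then it is disjoint from~$-J$. Since $S=-S$, the group $K_J$ then consists of periods of~$S$. By Lemma~\ref{Periodic}, $S$ is $p^s$-periodic on every nonexceptional member of~$\cP_s$, other than the member~$J_0$ that contains~$0$. If $J_s^*\ne J_0$, then $-J_s^*$ is disjoint from both $J_s^*$ and~$J_0$. So $S$ is $p^s$-periodic on~$-J_s^*$, and therefore on~$J_s^*$.

Since $J_0\subseteq p^{u_s}G$, Lemma~\ref{Center} applies with $c=0$. Thus $X\cong\Cay(\ZZ_n,T-c')$ for some~$c'$. Both $T$ and $T-c'$ are symmetric, so $2c'$ is a period of~$T$. Since $Y$ is twin-free, $2c'=0$.
\end{proof}

We end with an example in which the correction~$\nu$ of Definition~\ref{Frame} is essential. Its smallest instance has $n=63$.

\begin{eg}\label{Exotic}
Let $p$ and $q$ be odd primes with $q\equiv1\pmod p$, and let $\omega\in\ZZ_q^\times$ have order~$p$. In $\ZZ_n=\ZZ_{p^2}\times\ZZ_q$, put
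\begin{align*}
S&=\bigl(\{0,p\}\times\ZZ_q\bigr)\cup\{\,(1+pi,\omega^i)\mid i\in\ZZ_p\,\},\\
T&=\bigl(\{0,p\}\times\ZZ_q\bigr)\cup\{\,(2+pi,\omega^i)\mid i\in\ZZ_p\,\}.
\end{align*}
Then $H(\ZZ_n,S)\cong H(\ZZ_n,T)$, but $\Cay(\ZZ_n,S-c)\not\cong\Cay(\ZZ_n,T-c')$ for all $c$ and~$c'$.
\end{eg}

\begin{proof}
Let $\cP_1$ consist of the cosets of~$pG$, with $J_1^*=pG$. The shifts are the translations of single cosets by~$p$. For $J=1+pG$, we have $K_J=\ZZ_q$, and the shift is a $J$-symmetry with $\nu(z)=\omega^{-1}z$. The other shifts preserve~$S$. So $\cP$ is a frame, and the congruences~\eqref{Cong} are vacuous. The generalized multiplier of~$G$ with $2c_0\equiv1\pmod{p^2}$ and $c_1=1$ maps $T$ to~$S$, so the Haar graphs are isomorphic.

Suppose $\Cay(\ZZ_n,S-c)\cong\Cay(\ZZ_n,T-c')$. Refine $S$ and~$T$ to colorings $a$ and~$b$ by marking the points $c$ and~$c'$, respectively. Then $b\sim a$. If a frame for~$a$ has $\cP_1\ne\{G\}$, then the member containing the $p$-coordinate of the marked point must be exceptional, and $K_J=0$ for every other member~$J$. This is impossible, because $S$ is $p$-periodic on neither $pG$ nor $1+pG$. So Theorem~\ref{Main} provides an affine map $(x,z)\mapsto(mx+t,m'z+t')$ from $T$ to~$S$.

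This map preserves $\{0,p\}\times\ZZ_q$, so $t\in pG$ and $2m\equiv1\pmod p$. Since $\sum_i\omega^i=0$, we have $t'=0$. Then there is some~$i_0$, such that $m'\omega^i=\omega^{i_0+mi}$ for all~$i$. Hence $m\equiv1\pmod p$, which is a contradiction.
\end{proof}

\end{document}
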